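\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\underline{k}}
\newcommand{\uk}{\overline{k}}

\begin{document}

\title{\textsc{Strategy-Proof Decision Schemes\\ and Convex Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study voting rules that elicit von Neumann--Morgenstern utility functions and select lotteries. We show that on every convex domain of utility functions, a unanimous and strategy-proof rule depends, up to payoff equivalence, only on the voters' top alternatives. The alternatives may form any compact metric space, and the rule is not assumed to be ordinal, continuous or measurable. For finitely many alternatives we characterize these rules on every convex domain as generalized probabilistic fixed ballot rules. Hylland's random dictatorship theorem is a special case. So are new cardinal versions of the characterizations known for single-peaked and hybrid preferences.
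\end{abstract}

\section{Introduction}

This paper has two aims. The first is to find a condition on a domain of expected utility preferences under which a strategy-proof voting rule can make no use of preference intensities. We show that convexity, the standard assumption on type spaces in mechanism design with money, is such a condition. The second aim is to describe all unanimous and strategy-proof rules on convex domains.

The theory of random voting on restricted domains is largely ordinal. Voters report rankings, and truth-telling must stochastically dominate every lie. Under this requirement the unanimous rules are random dictatorships on the complete domain (Gibbard, 1977) and \emph{probabilistic fixed ballot rules} (PFBRs) on the single-peaked domain (Ehlers, Peters and Storcken, 2002). Chatterji, Roy, Sadhukhan, Sen and Zeng (2021), henceforth CRSSZ, connect these results. They show that three axioms, the main one being \emph{no-restoration}, force a domain to be \emph{hybrid}, and that the rules on such a domain are PFBRs which act as random dictatorships on a middle interval.

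A planner who offers lotteries need not stop at rankings, however. She can ask for utility functions and require only that truth-telling maximize expected utility. Rules of this kind are called \emph{decision schemes}. Hylland (1980) proved that under unanimity they add nothing on the complete domain. On restricted domains they can add something. Suppose that two voters with single-peaked preferences have tops at opposite ends of a line of three alternatives. The planner can select the middle alternative unless both prefer a fixed lottery over the two ends. This scheme is strategy-proof, and it uses intensities. The ordinal theorems therefore do not by themselves tell us what can be implemented.

CRSSZ observe in a footnote that no-restoration is a weak ordinal counterpart of convexity. We study convexity itself. It holds for the set of all utility functions, for risk-averse voters on a line or in space, for additive utilities over committees, and for a family of domains that induce exactly the hybrid rankings. In each case the average of two admissible utility functions is again admissible.

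Theorem~\ref{t1} says that on every convex domain, every unanimous and strategy-proof decision scheme is tops-only. No-restoration does not suffice for this conclusion. We give a domain of four alternatives that satisfies all the axioms of CRSSZ, and on which Gibbard's random dictatorship theorem holds while Hylland's fails.

Theorem~\ref{t2} characterizes the schemes on every convex domain with finitely many alternatives. Each is a sum of terms of two kinds: shares that are controlled by single voters, and binary issues that are decided by monotone ballots. If the domain is full-dimensional, the schemes are PFBRs on a graph that is derived from the domain (Theorem~\ref{t3}). They are all random dictatorships exactly when this graph has no leaf. Veto power can be avoided exactly when the graph is a tree, and the voters must then be risk averse along each of its paths. Thus both the order behind single-peakedness and the curvature of utility are conclusions of the analysis.

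Two further results allow infinitely many alternatives. If all linear preferences over a convex set of dimension at least two are admissible, random dictatorship is inevitable exactly when the set is Minkowski indecomposable (Theorem~\ref{t4}). If risk-averse voters locate a public facility, the schemes are the PFBRs on an interval and the random dictatorships in higher dimensions (Theorem~\ref{t5}).

Section~\ref{lit} discusses earlier work and Section~\ref{model} contains the model. Section~\ref{convex} presents convex domains and the tops-only theorem. Sections~\ref{char} and~\ref{further} contain the characterizations, and Section~\ref{concl} concludes. Proofs are in the Appendix.

\subsection{Relationship with the Literature}\label{lit}

Dutta, Peters and Sen (2007) and Nandeibam (2013) give other proofs of Hylland's theorem on the complete domain. Barber\`a, Bogomolnaia and van der Stel (1998) study smooth schemes without unanimity. Ehlers, Majumdar, Mishra and Sen (2020) show that strategy-proof schemes are ordinal if they satisfy a continuity condition. We impose no such condition, and our conclusion is the stronger tops-only property. For ordinal rules, this property is derived from connectedness assumptions by Chatterji and Zeng (2018).

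The closest work in method is Chen and Wang (2026). They prove a dictatorship theorem for deterministic choice on the boundary of a strictly convex body when all linear preferences are admissible. On the way they show, for two voters, that each voter's menu is a Minkowski summand of the body. Their argument transports the derivative of the rule along lines toward the diagonal, and our Lemma~\ref{ae} uses the same argument. Our Proposition~\ref{summand} extends their summand result to any number of voters, to any open convex cone of preferences and to any compact convex set. The last two extensions are what bring restricted domains and lotteries over finite sets within reach. They require care, since without strict convexity the summand property is false at some profiles.

Once the tops-only property is available, we use ideas from the ordinal theory. The separation of individual terms from binary votes goes back to Gibbard (1977). Our proof of it follows the pattern of Lemma~1 of Farace (2026), who treats ordinal rules on isometric domains. The passage from local to global incentive constraints along segments is as in Carroll (2012). Rules like those of Theorem~\ref{t3} appear in CRSSZ and, for preferences that are single-peaked on a given graph, in Peters, Roy and Sadhukhan (2021). Corollary~\ref{cor} is related to the unique seconds property of Aswal, Chatterji and Sen (2003) and to the converses of Moulin's (1980) theorem in Chatterji, Sanver and Sen (2013) and Chatterji, Sen and Zeng (2016). These papers all concern ordinal rules. Finally, the side bets in our counterexamples are versions of the posted prices of Hagerty and Rogerson (1987), in the compromise setting of B\"orgers and Postl (2009).

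\section{The Basic Model}\label{model}

Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of voters. The set $A$ of alternatives is a compact metric space, for instance a finite set. Let $\Delta(A)$ be the set of Borel probability measures on $A$, and let $e_a$ be the lottery that selects $a$ for sure. A utility function is a continuous function $v:A\to\R$, and $v\cdot\lambda$ denotes its expectation under $\lambda$.

A \textbf{domain} $\D$ is a nonempty set of utility functions, each of which has a unique maximizer $r(v)$, called its \textbf{top}. Let $T=\{r(v):v\in\D\}$. We do not require $T=A$. A \textbf{decision scheme} is a map $\varphi:\D^n\to\Delta(A)$, and a typical profile is $u=(u_1,\dots,u_n)=(u_i,u_{-i})$.

\begin{definition}
A scheme $\varphi$ is \textbf{unanimous} if $\varphi(v,\dots,v)=e_{r(v)}$ for all $v\in\D$.
\end{definition}

\begin{definition}
A scheme $\varphi$ is \textbf{strategy-proof} if $u_i\cdot\varphi(u_i,u_{-i})\ge u_i\cdot\varphi(u_i',u_{-i})$ for all $i\in N$, $u\in\D^n$ and $u_i'\in\D$.
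\end{definition}

Two lotteries are \textbf{equivalent}, written $\lambda\simeq\lambda'$, if $v\cdot\lambda=v\cdot\lambda'$ for all $v\in\D$. Incentives cannot distinguish between equivalent lotteries. Equivalence is equality whenever $\D$ and the constants span a dense subspace of the continuous functions.

\begin{definition}
A scheme $\varphi$ is \textbf{tops-only} if $\varphi(u)\simeq\varphi(u')$ whenever $r(u_i)=r(u_i')$ for all $i\in N$.
\end{definition}

A scheme is a \textbf{random dictatorship} if there are weights $\varepsilon_i\ge0$ with sum one such that $\varphi(u)\simeq\sum_i\varepsilon_ie_{r(u_i)}$ for all $u$. We write $\varepsilon(S)=\sum_{i\in S}\varepsilon_i$.

\section{Convex Domains and the Tops-Only Property}\label{convex}

A set $\Omega$ of continuous functions on $A$, with linear span $W$, is \emph{relatively open} if for all $v\in\Omega$ and $\psi\in W$ we have $v+s\psi\in\Omega$ whenever $|s|$ is small enough.

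\begin{definition}
A domain $\D$ is a \textbf{convex domain} if it is contained in a convex and relatively open set $\Omega$ such that
\begin{itemize}
\item[(i)] $\Omega$ is closed under the positive affine transformations $v\mapsto cv+c'$, $c>0$, and
\item[(ii)] every member of $\Omega$ is a uniform limit of positive affine transformations of members of $\D$.
\end{itemize}
If $A$ is finite and $W=\R^A$, the domain is \textbf{full-dimensional}.
\end{definition}

The definition lets us normalize utilities, exclude ties, or allow only rational numbers, without losing convexity. In the examples we specify $\Omega$, and $\D$ may be any domain that satisfies (ii).

\begin{example}\label{basic}
(a) For finite $A$, the set $\Omega=\R^A$ gives Hylland's domain.

(b) A convex domain is \textbf{linear} if $\Omega=W$ and $W$ is finite-dimensional. One instance is the domain of additive utilities over a family of committees.

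(c) Let $A\subset\R^d$ be compact and convex with nonempty interior. The \textbf{risk-averse domain} $\D=\Omega$ consists of the restrictions to $A$ of the $C^2$ functions on $\R^d$ whose Hessian is negative definite on $A$.
\end{example}

\begin{example}\label{hybrid}
Let $A=\{a_1,\dots,a_m\}$ and $1\le\lk<\uk\le m$. Let $\Gamma$ be the union of the line $(a_1,\dots,a_m)$ and the complete graph on $\{a_{\lk},\dots,a_{\uk}\}$. A ranking is $(\lk,\uk)$-hybrid in the sense of CRSSZ exactly when it declines along every shortest path of $\Gamma$ that starts at its top. Let $\Omega(\lk,\uk)$ be the set of all $v\in\R^A$ such that
\[
2v(x)>v(y)+v(z)\quad\text{whenever $(y,x,z)$ is a shortest path of $\Gamma$.}
\]
This set is open and convex. The strict rankings that it induces are exactly the $(\lk,\uk)$-hybrid rankings (Clarification~1 of Appendix~\ref{clar}). If $\uk=\lk+1$, it is the set of strictly concave functions on a line.
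\end{example}

We can now state our first result.

\begin{theorem}\label{t1}
On a convex domain, every unanimous and strategy-proof decision scheme is tops-only.
\end{theorem}

The proof is in Appendix~\ref{A}. To see the idea, pretend that the scheme is smooth. Strategy-proofness makes the derivative of the outcome with respect to each voter's report symmetric and positive semidefinite. Comparing the mixed derivatives for two voters shows that voter~1's derivative does not change when another voter adds a multiple of $u_1$ to her own report. By convexity, all other voters can move in this way toward $u_1$ without leaving the domain. At the end, the outcome is the top of $u_1$. The derivative of the top is therefore a sum of $n$ positive semidefinite terms, one of which is voter~1's original derivative. So a change in $u_1$ that does not move the top cannot move the outcome.

The next two examples show that the ordinal conditions of the literature cannot replace convexity. They have two voters, and further voters can simply be ignored.

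\begin{example}\label{bet1}
Let $\D$ be a domain of single-peaked utility functions on $a_1,\dots,a_m$ that includes all strictly concave ones with a unique top. Suppose that it also contains one function $v$ with $2v(a_k)<v(a_{k-1})+v(a_{k+1})$, say with its top to the left of $a_k$. Choose $p<1/2$ such that $v$ strictly prefers $\lambda=pe_{a_{k-1}}+(1-p)e_{a_{k+1}}$ to $a_k$. Select the median of $r(u_1)$, $r(u_2)$ and $a_k$, except that $\lambda$ is selected when this median is $a_k$ and both voters strictly prefer $\lambda$ to $a_k$. This scheme is unanimous and strategy-proof but not tops-only (Clarification~2). Hence adding a single non-concave type to the concave domain destroys the conclusion of Theorem~\ref{t1}.
\end{example}

\begin{example}\label{bet2}
Let $A=\{a,b,c,d\}$. Admit the twelve rankings with top $a$ or $b$, together with $cabd$, $cbad$, $dabc$ and $dbac$. These rankings satisfy the axioms of CRSSZ, and every unanimous and strategy-proof ordinal rule on them is a random dictatorship. Now let $\D$ consist of all utility functions that represent them. Select $\frac12(e_{r(u_1)}+e_{r(u_2)})$, except that $\frac12(e_c+e_d)$ is selected when $r(u_1)=a$, $r(u_2)=b$ and both voters strictly prefer it to $\frac12(e_a+e_b)$. This scheme is unanimous and strategy-proof, and it is neither tops-only nor a random dictatorship (Clarification~3).
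\end{example}

\section{Generalized Fixed Ballot Rules and a Characterization}\label{char}

Throughout this section $A$ is finite and $\D$ is convex. We regard a lottery as a linear functional on $W$, that is, as an element of the dual space $W^*$. Equivalent lotteries are then the same element.

For $a\in T$, define the \textbf{cell}
\[
C_a=\{v\in\Omega: v(a)>v(b)\text{ for all }b\in T\setminus\{a\}\}.
\]
Distinct tops $a$ and $b$ are \textbf{adjacent}, written $a\approx b$, if they are the only maximizers in $T$ of some $v\in\Omega$. This defines a graph $G$ on $T$, the cardinal analogue of the strong connectedness graph of CRSSZ. To an edge $a\approx b$ we attach the hyperplane $H_{ab}=\{v\in W:v(a)=v(b)\}$.

Such a hyperplane $H$ is an \textbf{issue} if it meets no cell. In that case a voter's top reveals on which side of $H$ she lies. For each issue fix a vector $z_H=e_a-e_b$, where $a\approx b$ and $H_{ab}=H$. Let $T_H^+$ be the set of tops on whose cells $v\cdot z_H>0$, and let $S_H(u)=\{i:r(u_i)\in T_H^+\}$.

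A \textbf{ballot} is a function $\beta:2^N\to\R_+$ such that $\beta(\emptyset)=0$ and $\beta(S)\le\beta(S')$ whenever $S\subseteq S'$. A \textbf{share} is a map $p:T\to W^*$ such that $p(a)-p(b)$ is a nonnegative multiple of $e_a-e_b$ whenever $a\approx b$. For instance, $p(a)=\varepsilon_ie_a$ is the share of voter $i$ in a random dictatorship.

\begin{definition}
A decision scheme $\varphi$ is a \textbf{generalized PFBR} if there are a share $p_i$ for each voter and a ballot $\beta_H$ for each issue such that
\begin{equation}\label{unan}
\sum_{i\in N}p_i(a)+\sum_{H:\,a\in T_H^+}\beta_H(N)z_H=e_a\quad\text{for all }a\in T,
\end{equation}
and, as elements of $W^*$,
\begin{equation}\label{rule}
\varphi(u)=\sum_{i\in N}p_i(r(u_i))+\sum_H\beta_H(S_H(u))\,z_H\quad\text{for all }u\in\D^n.
\end{equation}
\end{definition}

\begin{theorem}\label{t2}
Let $A$ be finite and let $\D$ be a convex domain. A decision scheme is unanimous and strategy-proof if and only if it is a generalized PFBR.
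\end{theorem}

The proof is in Appendix~\ref{B}. When a voter's top crosses an edge, the outcome can move only in the direction of that edge. The size of the move is unaffected when another voter crosses an edge with a different hyperplane. Voters can therefore interact only through a hyperplane that splits the tops into two groups, that is, through an issue.

The parameters in (\ref{rule}) must be such that the right-hand side represents a lottery. This is a finite system of linear inequalities. We now make it explicit in the full-dimensional case, and Remark~\ref{mink} shows that it is automatic in the linear case.

Recall that a \emph{block} of $G$ is a maximal connected subgraph that has no cut vertex of its own. A block is either a \emph{bridge}, with two vertices, or \emph{large}, with at least three. For a vertex $a$ of a block $B$, let $T(a,B)$ be the component of $G-a$ that contains $B\setminus\{a\}$. Let $S(a,B,u)=\{i:r(u_i)\in T(a,B)\}$ be the set of voters whose tops lie in that direction from $a$.

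\begin{definition}\label{pfbr}
A \textbf{PFBR on $G$} assigns probability zero to $A\setminus T$ and probability
\begin{equation}\label{graph}
\varphi_a(u)=1-\sum_{B\ni a}\beta_{a,B}(S(a,B,u))
\end{equation}
to each $a\in T$, where the $\beta_{a,B}$ are ballots with $\beta_{a,B}(N)=1$ such that
\begin{itemize}
\item[(i)] $\beta_{a,B}(S)+\beta_{b,B}(N\setminus S)=1$ for every bridge $B=\{a,b\}$ and every $S$,
\item[(ii)] there is a single vector of weights $\varepsilon$ with $\beta_{a,B}(S)=\varepsilon(S)$ for every large block $B$, every $a\in B$ and every $S$, and
\item[(iii)] $\sum_{B\ni a}\beta_{a,B}(S_B)\le1$ for every $a\in T$ and all pairwise disjoint coalitions $(S_B)_{B\ni a}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t3}
On a full-dimensional convex domain, a decision scheme is unanimous and strategy-proof if and only if it is a PFBR on $G$.
\end{theorem}

\begin{corollary}\label{cor}
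Let $\D$ be a full-dimensional convex domain with $|T|\ge2$.
\begin{itemize}
\item[\rm(i)] All unanimous and strategy-proof schemes are random dictatorships if and only if $G$ has no leaf.
\item[\rm(ii)] Let $n\ge3$. There is a strategy-proof scheme that selects $a$ for sure whenever at least $n-1$ voters have top $a$ if and only if $G$ is a tree. In that case, the alternatives on any path of $G$ can be placed on the real line, in the order of the path, so that every $v\in\D$ is strictly concave on them.
\end{itemize}
\end{corollary}

Both results are proved in Appendix~\ref{C}.

\begin{remark}
If $\Omega=\R^A$ and $|A|\ge3$, then $G$ is complete, and Corollary~\ref{cor}(i) is Hylland's theorem.

In Example~\ref{hybrid} we have $G=\Gamma$. Put $\beta_S([a_k,a_m])=\beta_{a_{k-1},B}(S)$, where $B$ contains the edge $a_{k-1}\approx a_k$. Put also $\beta_S([a_1,a_m])=1$ and $S(k)=\{i:r(u_i)\in[a_k,a_m]\}$, and give the empty interval probability zero. Then (\ref{graph}) becomes the familiar formula
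\[
\varphi_{a_k}(u)=\beta_{S(k)}([a_k,a_m])-\beta_{S(k+1)}([a_{k+1},a_m]),
\]
and condition (ii) of Definition~\ref{pfbr} becomes the constrained random-dictatorship condition of CRSSZ. So their rules remain the only ones when voters in this domain may report utilities. A strategy-proof ordinal rule induces a strategy-proof scheme on the tie-free members of $\Omega(\lk,\uk)$. Theorem~\ref{t3} therefore also implies their characterization on the domain of all $(\lk,\uk)$-hybrid rankings, and with it the single-peaked case.
\end{remark}

\section{Linear and Risk-Averse Domains}\label{further}

We now allow $A$ to be infinite. On a linear domain, let $K\subset W^*$ be the compact convex set of all lotteries. It is \textbf{indecomposable} if, whenever $K=K_1+K_2$ for compact convex sets $K_1,K_2$, we have $K_1=tK+c$ for some $t\ge0$ and $c\in W^*$.

\begin{theorem}\label{t4}
Let $\D$ be a linear domain with $\dim K\ge2$. All unanimous and strategy-proof schemes are random dictatorships if and only if $K$ is indecomposable.
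\end{theorem}

\begin{remark}\label{mink}
Let $A$ be finite and $\D$ linear. By Lemma~\ref{local} below, $p_i(a)$ maximizes every $v\in C_a$ over $K_i=\operatorname{conv}p_i(T)$. Comparing support functions in (\ref{unan}) gives
\[
K=\sum_{i\in N}K_i+\sum_H\,[0,\beta_H(N)z_H].
\]
Hence (\ref{rule}) always represents a lottery. The planner splits $K$ into Minkowski summands, gives one to each voter, and puts the remaining segments to a vote.
\end{remark}

\begin{example}
Let utilities over sets of candidates be additive. If every set may be elected, $K$ is a cube. Theorem~\ref{t2} then says that each candidate is elected with a probability given by a ballot on her supporters. This is a random, cardinal form of voting by committees (Barber\`a, Sonnenschein and Zhou, 1991). If exactly $k$ of $m\ge3$ candidates must be elected, where $0<k<m$, then $K$ is a hypersimplex. All its two-dimensional faces are triangles, and a polytope with this property is indecomposable (Shephard, 1963). So only random dictatorships remain.
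\end{example}

On the risk-averse domain of Example~\ref{basic}(c), equivalence of lotteries is equality.

\begin{theorem}\label{t5}
Let $\D$ be the risk-averse domain on $A\subset\R^d$.
\begin{itemize}
\item[\rm(i)] If $A=[0,1]$, a scheme $\varphi$ is unanimous and strategy-proof if and only if there are lotteries $(\beta_S)_{S\subseteq N}$, with $\beta_\emptyset=e_0$, $\beta_N=e_1$ and $\beta_S([z,1])$ nondecreasing in $S$, such that
\[
\varphi(u)([z,1])=\beta_{\{i:\,r(u_i)\ge z\}}([z,1])\quad\text{for all }u\in\D^n\text{ and }z\in(0,1].
\]
\item[\rm(ii)] If $d\ge2$, a scheme is unanimous and strategy-proof if and only if it is a random dictatorship.
\end{itemize}
\end{theorem}

Ehlers, Peters and Storcken (2002) and Dutta, Peters and Sen (2002) reach these two conclusions for ordinal rules under stochastic dominance. Theorem~\ref{t5} allows the rule to use utilities, and protects it only against manipulation by risk-averse voters. Theorems~\ref{t4} and~\ref{t5} are proved in Appendix~\ref{Dapp}.

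\section{Conclusion}\label{concl}

On a convex domain, unanimity and strategy-proofness leave no payoff-relevant role for any information other than the voters' tops. With finitely many alternatives, the available schemes are built from individual shares and binary ballots. Fixed ballot rules thus describe everything that can be implemented on these domains, even by a planner who elicits cardinal information.

We have not characterized the schemes on non-convex domains, where Examples~\ref{bet1} and~\ref{bet2} show that side bets appear. It would be interesting to know whether Theorem~\ref{t1} extends to all open domains whose intersection with every open half-space is connected. This condition is the exact cardinal counterpart of no-restoration.

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{t1}}\label{A}

The core of the proof is a finite-dimensional statement.

\begin{proposition}\label{summand}
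Let $\Omega\subseteq\R^d$ be a nonempty open convex cone and let $K\subset\R^d$ be nonempty, compact and convex. Let $h(v)=\max_{x\in K}v\cdot x$, and let $\Omega^*$ be the set of $v\in\Omega$ with a unique maximizer in $K$. Suppose that $f:\Omega^n\to K$ satisfies
\[
u_i\cdot f(u)\ge u_i\cdot f(u_i',u_{-i})\qquad\text{and}\qquad v\cdot f(v,\dots,v)=h(v)
\]
for all $i$, $u$, $u_i'$ and $v$. Put $V_i(u)=u_i\cdot f(u)$. If $u_j\in\Omega^*$ for all $j\ne i$, then $h-V_i(\cdot,u_{-i})$ is convex on $\Omega$.
\end{proposition}

We proceed in four steps.
\begin{description}
\item[Step 1.] We show that $f$ is measurable (Lemma~\ref{meas}).
\item[Step 2.] We prove the conclusion for almost every $u_{-i}$ (Lemma~\ref{ae}).
\item[Step 3.] We remove the exceptional set, which proves the proposition (Lemma~\ref{every}).
\item[Step 4.] We deduce Theorem~\ref{t1}.
\end{description}

Let $M=\max_{x\in K}|x|$. The set $\Omega^*$ consists of the points of $\Omega$ at which $h$ is differentiable, so it has full measure. Since $V_i(u)=\max_{u_i'}u_i\cdot f(u_i',u_{-i})$, the function $V_i$ is convex and $M$-Lipschitz in $u_i$, and $f(u)$ is a subgradient.

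Call a convex function $V$ on $\Omega$ a \emph{summand} if $h-V$ is convex. Pointwise limits of summands are summands. A summand is differentiable at every $v\in\Omega^*$, because $\partial V(v)+\partial(h-V)(v)$ is contained in the singleton $\partial h(v)$.

\begin{lemma}\label{meas}
Every $f:\Omega^n\to K$ that satisfies the incentive inequalities is Lebesgue measurable. For each $i$, it is the gradient of $V_i$ with respect to $u_i$ in the sense of distributions.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $Q$ be a countable dense subset of $\Omega$. By the induction hypothesis, $f(q,\cdot)$ is measurable for every $q\in\Omega$. Hence $V_i(u)=\sup_{q\in Q}u_i\cdot f(q,u_{-i})$ is measurable, and so are its one-sided partial derivatives in the coordinates of $u_i$. For each $u_{-i}$, the left and right derivatives agree for almost every $u_i$. By Fubini's theorem they agree almost everywhere in $\Omega^n$. Where they agree, they are the coordinates of the subgradient $f(u)$. So $f$ is measurable. The last assertion follows because $V_i$ is Lipschitz in $u_i$.
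\end{proof}

\begin{lemma}\label{ae}
For each $i$ and almost every $u_{-i}$, the function $V_i(\cdot,u_{-i})$ is a summand.
\end{lemma}

\begin{proof}
Take $i=1$ and fix $\psi\in\R^d$. Derivatives are taken in the sense of distributions on $\Omega^n$. Write $\partial_j^\psi$ for the derivative in the variable $u_j$ in direction $\psi$, and $\partial_j^k$ for the derivative in its $k$th coordinate $u_{jk}$. Let $f^\psi=\psi\cdot f$. By Lemma~\ref{meas}, $f^\psi=\partial_j^\psi V_j$ for every $j$. Hence
\begin{equation}\label{three}
\partial_j^kf^\psi=\partial_j^\psi f_k,\qquad \partial_j^\psi f^\psi\ge0,\qquad \sum_ku_{jk}\,\partial_j^\psi f_k=0.
\end{equation}
The first relation is the symmetry of second derivatives, and the second is the convexity of $V_j$ in $u_j$. The third follows by applying $\partial_j^\psi$ to $V_j=\sum_ku_{jk}f_k$.

Let $\mu=\partial_1^\psi f^\psi$. For $t\ge0$, define
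\[
\Phi_t(u)=(u_1,\,u_2+tu_1,\dots,u_n+tu_1).
\]
This linear map has determinant one. Since $\Omega$ is a convex cone, it maps $\Omega^n$ into itself. So $\mu\circ\Phi_t$ is a distribution on $\Omega^n$, whose value at a test function $\eta$ is $\langle\mu,\eta\circ\Phi_t^{-1}\rangle$.

\medskip\noindent\textsc{Claim 1}: $\mu\circ\Phi_t=\mu$ for all $t\ge0$.

Let $X=\sum_{j\ne1}\sum_ku_{1k}\partial_j^k$. For $j\ne1$, multiplication by $u_{1k}$ commutes with derivatives in $u_j$. So (\ref{three}) gives
\[
X\mu=\sum_{j\ne1}\sum_ku_{1k}\,\partial_1^\psi\partial_j^\psi f_k=\sum_{j\ne1}\partial_j^\psi\Big(\sum_ku_{1k}\,\partial_1^\psi f_k\Big)=0.
\]
The vector field $X$ has zero divergence, and $\frac{d}{dt}(\eta\circ\Phi_t^{-1})=-X(\eta\circ\Phi_t^{-1})$. Hence $\frac{d}{dt}\langle\mu,\eta\circ\Phi_t^{-1}\rangle=\langle X\mu,\eta\circ\Phi_t^{-1}\rangle=0$. This proves the claim.

\medskip\noindent\textsc{Claim 2}: If $u_1\in\Omega^*$, then $f(\Phi_t(u))\to\nabla h(u_1)$ as $t\to\infty$.

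Start from $(u_1,\dots,u_1)$ and, for $j=2,\dots,n$ in turn, replace the report of $j$ by $u_j+tu_1$. If $x$ and $x'$ are the outcomes before and after this replacement, then $(u_j+tu_1)\cdot(x'-x)\ge0$. Hence $u_1\cdot(x'-x)\ge-2M|u_j|/t$. It follows that $u_1\cdot f(\Phi_t(u))\to h(u_1)$. The claim follows because $K$ is compact and $\nabla h(u_1)$ is the unique maximizer of $u_1$ in $K$.

\medskip
By the chain rule, Claim~1 and (\ref{three}),
\[
\partial_1^\psi(f^\psi\circ\Phi_t)=\mu\circ\Phi_t+t\sum_{j\ne1}(\partial_j^\psi f^\psi)\circ\Phi_t\ \ge\ \mu.
\]
Let $t\to\infty$. Claim~2 and dominated convergence give $\partial_1^\psi\partial_1^\psi E\ge0$, where $E(u)=h(u_1)-V_1(u)$. This holds for every $\psi$.

Thus, for every nonnegative test function $\rho$ on $\Omega^{n-1}$, the continuous function $v\mapsto\int E(v,u_{-1})\rho(u_{-1})\,du_{-1}$ has a positive semidefinite distributional Hessian, and so is convex. Consequently, for any $v,w\in\Omega$,
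\[
E(v,u_{-1})+E(w,u_{-1})\ge2E\big(\tfrac{v+w}2,u_{-1}\big)\quad\text{for almost every }u_{-1}.
\]
Let $v$ and $w$ range over a countable dense set. Since $E$ is continuous in its first argument, $E(\cdot,u_{-1})$ is convex for almost every $u_{-1}$.
\end{proof}

\begin{lemma}\label{every}
Let $N$ be partitioned into $\{i\}$, $J$ and $R$, and let $u_J\in(\Omega^*)^J$. Then $V_i(\cdot,u_J,u_R)$ is a summand for almost every $u_R$. In particular, it is a summand if $R=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. The case $J=\emptyset$ is Lemma~\ref{ae}. Suppose that the statement holds for sets of size $|J|$, and partition $N$ into $\{i\}$, $\{j\}$, $J$ and $R$. Fix $u_J\in(\Omega^*)^J$ and $u_j\in\Omega^*$. Apply the induction hypothesis to both $i$ and $j$. By Fubini's theorem, for almost every $u_R$ the following two statements hold, where we suppress $u_J$ and $u_R$ and list the report of $i$ first.
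\begin{itemize}
\item[(a)] $V_i(\cdot,w)$ is a summand for almost every report $w$ of voter $j$.
\item[(b)] $V_j(v,\cdot)$ is a summand for almost every report $v$ of voter $i$.
\end{itemize}
Fix such a $u_R$, and choose $w^l\to u_j$ with each $w^l$ as in (a). For $v$ as in (b), the convex function $V_j(v,\cdot)$ is differentiable at $u_j$. Hence its subgradients $f(v,w^l)$ converge to $f(v,u_j)$. So $V_i(v,w^l)\to V_i(v,u_j)$ for a dense set of $v$, and by the common Lipschitz bound for all $v$. Therefore $V_i(\cdot,u_j)$ is a summand.
\end{proof}

This proves Proposition~\ref{summand}. For Step~4, let $\varphi$ be a unanimous and strategy-proof scheme on a convex domain $\D$.

\begin{lemma}\label{extend}
The scheme $\varphi$ extends to a map $\tilde\varphi:\Omega^n\to\Delta(A)$ that satisfies the incentive inequalities and $v\cdot\tilde\varphi(v,\dots,v)=\max_Av$ for all $v\in\Omega$.
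\end{lemma}

\begin{proof}
For each $v\in\Omega$, fix a sequence $v^l\in\D$ such that suitable positive affine transformations of the $v^l$ converge uniformly to $v$. Take $v^l=v$ if $v\in\D$. Fix a free ultrafilter on the positive integers. Let $\tilde\varphi(u)$ be the limit of $\varphi(u_1^l,\dots,u_n^l)$ along this ultrafilter in the weak$^*$ compact set $\Delta(A)$. Both required properties are preserved by positive affine transformations and pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $u\in\D^n$, let $u_i'\in\D$ have the same top $a$ as $u_i$, and let $\psi\in\D$. It suffices to show that $\psi\cdot\varphi(u)=\psi\cdot\varphi(u_i',u_{-i})$.

Let $W_0$ be the span of $u_1,\dots,u_n,u_i',\psi$. The convex cone $\Omega\cap W_0$ is open along every line of the finite-dimensional space $W_0$, so it is open in $W_0$. Let $K$ be the image of $\Delta(A)$ in $W_0^*$, and let $f$ be the image of $\tilde\varphi$. Then $h(v)=\max_Av$, and every member of $\D\cap W_0$ has a unique maximizer in $K$. By Proposition~\ref{summand}, $V=V_i(\cdot,u_{-i})$ is a summand.

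On the segment $[u_i,u_i']$ we have $h(v)=v(a)$, which is affine in $v$. The convex functions $V$ and $h-V$ have an affine sum there, so $V$ is affine there. Moreover, $V$ is differentiable at $u_i$ with gradient $f(u)$. Hence $V(u_i')=u_i'\cdot f(u)$. Since $V(v)\ge v\cdot f(u)$ for all $v$, the vector $f(u)$ is a subgradient of $V$ at $u_i'$. But $V$ is differentiable at $u_i'$, with gradient $f(u_i',u_{-i})$. So $f(u)=f(u_i',u_{-i})$, and we evaluate both sides at $\psi$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{B}

The cells are nonempty, open and convex, and their union is dense in $\Omega$. Each $e_a$ with $a\in T$ is the unique maximizer of a linear functional among the lotteries. So these points of $W^*$ are distinct, and no three are collinear. Thus the functions at which three given tops tie form a subspace of $W$ of codimension two. If $a\approx b$, the functions in $\Omega$ whose maximizers in $T$ are exactly $a$ and $b$ form a nonempty relatively open subset of $H_{ab}$. We call it the \emph{wall} of the edge. It lies in the closures of $C_a$ and $C_b$.

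\begin{lemma}\label{walk}
Let $O\subseteq\Omega$ be open and convex, and suppose that $C_a$ and $C_b$ meet $O$. For every $v$ in a dense subset of $C_a\cap O$, there is a walk $a=x_0\approx\dots\approx x_k=b$ whose walls all meet $O$ and such that $v(x_0)>\dots>v(x_k)$.
\end{lemma}

\begin{proof}
Let $v\in C_a\cap O$ have no ties among the tops. For all $w\in C_b\cap O$ outside finitely many hyperplanes, the segment $[v,w]$ contains no triple tie. Along the segment, the maximizer in $T$ is then unique except at finitely many points. Each such point lies on the wall between the previous maximizer $x_l$ and the next one $x_{l+1}$. The utility difference between $x_l$ and $x_{l+1}$ is affine along the segment and turns from positive to negative at that point. So it is positive at $v$.
\end{proof}

In particular, $G$ is connected. For the hyperplane $H$ of an edge, let $G_H$ be obtained from $G$ by deleting all edges with hyperplane $H$.

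\begin{lemma}\label{cut}
If $H$ is not an issue, then $G_H$ is connected. If $H$ is an issue, the edges with hyperplane $H$ are exactly those between $T_H^+$ and $T\setminus T_H^+$, and these two sets are the components of $G_H$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{walk} to the part of $\Omega$ on either open side of $H$. The tops whose cells meet a given side lie in one component of $G_H$. If $H$ is not an issue, some cell meets both sides, so $G_H$ is connected. Let $H$ be an issue. The wall of an edge between the two sides lies in $H$, so the edge has hyperplane $H$. Conversely, the cells $C_a$ and $C_b$ always lie on opposite sides of $H_{ab}$.
\end{proof}

\begin{lemma}\label{local}
If $p$ is a share, then $v\cdot p(a)\ge v\cdot p(b)$ for all $a,b\in T$ and $v\in C_a$. Conversely, if $p:T\to W^*$ takes lotteries as values and $v\cdot p(r(v))\ge v\cdot p(b)$ for all $v\in\D$ and $b\in T$, then $p$ is a share.
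\end{lemma}

\begin{proof}
Let $p$ be a share. Along the walk of Lemma~\ref{walk}, with $O=\Omega$, each term $v\cdot(p(x_l)-p(x_{l+1}))$ is nonnegative. Summing gives the inequality on a dense subset of $C_a$, and hence on $C_a$.

For the converse, density gives $v\cdot p(a)\ge v\cdot p(b)$ on the closure of $C_a$, for all $a,b\in T$. If $a\approx b$, then $p(a)-p(b)$ vanishes on the wall, and so is a multiple of $e_a-e_b$. The inequality on $C_a$ shows that the multiple is nonnegative.
\end{proof}

\noindent(\textbf{Sufficiency}) Fix the reports of all voters but $i$, and view (\ref{rule}) as a function of her top. By Lemma~\ref{cut}, when this top crosses an edge $a\approx b$, the coalition $S_H$ changes only if $H=H_{ab}$. Since ballots are monotone, the function is a share. Lemma~\ref{local} gives strategy-proofness. By (\ref{unan}), $\varphi(v,\dots,v)\simeq e_{r(v)}$. Since the top of $v$ is unique, the two lotteries are equal.

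\medskip
\noindent(\textbf{Necessity}) By Theorem~\ref{t1}, $\varphi(u)=F(r(u_1),\dots,r(u_n))$ in $W^*$ for some $F:T^n\to W^*$. For an edge $\xi$ directed from $b$ to $a$, let $\Delta_i^\xi F=F(a,\cdot)-F(b,\cdot)$ be the change in $F$ when the top of voter $i$ crosses $\xi$. By Lemma~\ref{local}, it is a nonnegative multiple of $e_a-e_b$. For $i\ne j$ we have
\begin{equation}\label{square}
\Delta_j^{\xi'}\Delta_i^\xi F=\Delta_i^\xi\Delta_j^{\xi'}F.
\end{equation}
If $\xi$ and $\xi'$ have different hyperplanes, the two sides are multiples of linearly independent vectors, so both vanish. Let $H$ be the hyperplane of $\xi$. Then $\Delta_i^\xi F$ depends on the top of each other voter only through its component in $G_H$. By Lemma~\ref{cut}, it is constant if $H$ is not an issue.

Let $H$ be an issue, and direct its edges toward $T_H^+$. Then $\Delta_i^\xi F=g_i^\xi(S)z_H$, where $g_i^\xi\ge0$ and $S$ is the set of other voters with tops in $T_H^+$. For edges $\xi,\xi'$ of $H$ and $S\subseteq N\setminus\{i,j\}$, equation (\ref{square}) reads
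\begin{equation}\label{closed}
g_i^\xi(S\cup\{j\})-g_i^\xi(S)=g_j^{\xi'}(S\cup\{i\})-g_j^{\xi'}(S).
\end{equation}
The right side does not involve $\xi$. So the functions $g_i^\xi$, for the different edges $\xi$ of $H$, differ by constants. Let $g_i$ be the smallest of them. The functions $g_i$ also satisfy (\ref{closed}). Hence the sum $\sum_{l=1}^kg_{i_l}(\{i_1,\dots,i_{l-1}\})$ does not depend on the order in which the members $i_1,\dots,i_k$ of a coalition $S$ are listed. Call it $\beta_H(S)$. Then $\beta_H(S\cup\{i\})-\beta_H(S)=g_i(S)\ge0$ for $i\notin S$, so $\beta_H$ is a ballot.

Put $F'=F-\sum_H\beta_H(S_H)z_H$. For every edge $\xi$ from $b$ to $a$, the difference $\Delta_i^\xi F'$ is a nonnegative multiple of $e_a-e_b$ that does not depend on the other voters. Since $G$ is connected, $F'(a_1,\dots,a_n)=\sum_ip_i(a_i)$ for some shares $p_i$. This is (\ref{rule}), and unanimity gives (\ref{unan}). \qed

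\section{Proofs of Theorem \ref{t3} and Corollary \ref{cor}}\label{C}

\begin{proof}[Proof of Theorem~\ref{t3}]
Consider ballots with $\beta_{a,B}(N)=1$ that satisfy condition (i) of Definition~\ref{pfbr} and, in place of (ii), have $\beta_{a,B}=\varepsilon^B$ on each large block $B$, for weights $\varepsilon^B$ that may depend on $B$. Let $\tilde F:T^n\to\R^A$ be defined by (\ref{graph}), with zero coordinates outside $T$. Then $\tilde F(a,\dots,a)=e_a$.

Suppose that the top of voter $i$ moves from $b$ to an adjacent vertex $a$ in the block $B$. She joins the coalition $S(b,B,\cdot)$ and leaves $S(a,B,\cdot)$, and no other coalition changes. So $\tilde F$ changes by $t(e_a-e_b)$, where
\begin{equation}\label{incr}
t=\varepsilon_i^B\ \text{ if $B$ is large},\qquad t=\beta_{b,B}(S\cup\{i\})-\beta_{b,B}(S)\ \text{ if $B$ is a bridge}.
\end{equation}
Here $S$ is the set of other voters with tops in $T(b,B)$. It follows that the coordinates of $\tilde F$ always sum to one. Every family of disjoint coalitions $(S_B)_{B\ni a}$ arises at some profile, with the remaining voters at $a$. So $\tilde F$ is nonnegative exactly when (iii) holds. Together with Lemma~\ref{local}, this proves sufficiency.

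For necessity, take the representation (\ref{rule}) given by Theorem~\ref{t2}. Since $W=\R^A$, distinct edges have distinct hyperplanes. By Lemma~\ref{cut}, the issues are exactly the hyperplanes of bridges. Write $p_i(a)-p_i(b)=t_i^{ab}(e_a-e_b)$. These differences sum to zero around any cycle, and the $e_a$ are linearly independent. So $t_i$ is constant on each cycle. Any two edges of a large block $B$ lie on a common cycle, so $t_i$ has a constant value $\varepsilon_i^B$ on $B$. For a bridge $B=\{a,b\}$ with $z_H=e_a-e_b$, define
\[
\beta_{b,B}(S)=\beta_H(S)+\sum_{i\in S}t_i^{ab},\qquad\beta_{a,B}(S)=1-\beta_{b,B}(N\setminus S).
\]
Moving all voters across one edge and using unanimity gives $\varepsilon^B(N)=1$ for large blocks and $\beta_{b,B}(N)=1$ for bridges. The scheme and $\tilde F$ have the same increments (\ref{incr}) and agree at unanimous profiles. Hence they coincide, and (iii) holds.

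It remains to show that $\varepsilon^B$ does not depend on $B$. Join two large blocks by a chain of distinct blocks $B_0,\dots,B_k$, where $B_{l-1}\cap B_l=\{c_l\}$ and the $c_l$ are distinct. Put $\gamma_0=\varepsilon^{B_0}$ and $\gamma_l=\beta_{c_l,B_l}$ for $l\ge1$. Condition (iii) at $c_l$ gives
\[
\gamma_l(S)\le1-\beta_{c_l,B_{l-1}}(N\setminus S)=\gamma_{l-1}(S).
\]
So $\varepsilon^{B_k}=\gamma_k\le\dots\le\gamma_0=\varepsilon^{B_0}$. Both ends are probability measures on $N$, and therefore
\begin{equation}\label{chain}
\gamma_0=\gamma_1=\dots=\gamma_k.
\end{equation}
This gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Suppose that $G$ has no leaf. Each side of a bridge then contains a cycle, so every bridge lies on a chain between two large blocks. By (\ref{chain}), all ballots equal $\varepsilon$. Then (\ref{graph}) gives $\varphi_a(u)=\varepsilon(\{i:r(u_i)=a\})$.

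Conversely, let $a$ be a leaf with neighbor $b$. Select the top of voter~1, except that $b$ is selected when $r(u_1)=a\ne r(u_2)$. This scheme is unanimous, and it is strategy-proof by Lemma~\ref{local}. It selects $b$ at both profiles of tops $(a,b,\dots,b)$ and $(b,a,\dots,a)$. A random dictatorship would need $\varepsilon_1=0$ at the first and $\varepsilon_1=1$ at the second.

(ii) A scheme as described is unanimous, so it is a PFBR on $G$. If $G$ had a large block, then (\ref{incr}) at a unanimous profile would give $\varepsilon_i=0$ for every $i$, which is impossible. So $G$ is a tree. Conversely, on a tree let every ballot equal one on the coalitions that have more than $n/2$ members, or exactly $n/2$ members including voter~1, and zero otherwise. These ballots satisfy Definition~\ref{pfbr}. A single voter has ballot zero, as required.

Finally, let $(y,x,z)$ be a path in the tree. The hyperplane $H_{xy}$ is an issue. So $v(y)>v(x)$ holds at a point of $C_a$ only if $a$ is on the side of $y$ from $x$, and likewise for $z$. Hence the open set $\{v\in\Omega:v(y)>v(x),\ v(z)>v(x)\}$ meets no cell and is empty. The image of $\Omega$ under $v\mapsto(v(y)-v(x),v(z)-v(x))$ is thus an open convex cone that misses the open positive quadrant. By separation there is $p\in[0,1]$ with
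\[
v(x)>p\,v(y)+(1-p)\,v(z)\quad\text{for all }v\in\Omega.
\]
We have $0<p<1$, because $y$ and $z$ are tops. Along any path of $G$, choose increasing positions one after another so that each interior vertex is at the corresponding weighted average of its two neighbors. Every $v\in\Omega$ is strictly concave in these positions.
\end{proof}

\section{Proofs of Theorems \ref{t4} and \ref{t5}}\label{Dapp}

Random dictatorships are unanimous and strategy-proof on every domain. Given any unanimous and strategy-proof scheme, Theorem~\ref{t1} lets us write it as a function $F:T^n\to W^*$ of the tops.

\begin{lemma}\label{rd}
Suppose that the points $e_x$, $x\in T$, are not all collinear. Suppose also that for each $i$ and $a_{-i}$ there is a number $t_i(a_{-i})$ with
\[
F(x,a_{-i})-F(y,a_{-i})=t_i(a_{-i})(e_x-e_y)\quad\text{for all }x,y\in T.
\]
Then the scheme is a random dictatorship.
\end{lemma}

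\begin{proof}
Fix $j\ne i$ and the tops of all other voters. Change the top of $i$ from $y$ to $x$ and that of $j$ from $y'$ to $x'$, in either order. This gives
\[
\big(t_i(x')-t_i(y')\big)(e_x-e_y)=\big(t_j(x)-t_j(y)\big)(e_{x'}-e_{y'}).
\]
Given $x'\ne y'$, choose $x,y$ so that the two vectors are linearly independent. Then $t_i(x')=t_i(y')$. So each $t_i$ is a constant $\varepsilon_i$, which is nonnegative by strategy-proofness. Hence $F(a_1,\dots,a_n)=\sum_i\varepsilon_ie_{a_i}+c$ for a constant $c$. Unanimity at two different tops gives $\varepsilon(N)=1$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
By density, $K$ is the closed convex hull of the points $e_x$, $x\in T$. So these points are not all collinear.

Let $K$ be indecomposable, and fix $i$ and $u_{-i}\in\D^{n-1}$. Apply Proposition~\ref{summand} to the extension of Lemma~\ref{extend}, with $\Omega=W$. The functions $V=V_i(\cdot,u_{-i})$ and $h-V$ are convex and positively homogeneous on $W$. Hence they are the support functions of compact convex sets $K_1$ and $K_2$ with $K_1+K_2=K$. So $K_1=tK+c$. For $u_i\in\D$, the outcome is a subgradient of $V$ at $u_i$, and therefore equals $te_{r(u_i)}+c$. Lemma~\ref{rd} applies.

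Conversely, let $K=K_1+K_2$, where $K_1$ is not of the form $tK+c$. Each $v\in\D$ has a unique maximizer in $K$. So it has unique maximizers $x_1(v)\in K_1$ and $x_2(v)\in K_2$, whose sum is $e_{r(v)}$. At the profile $u$, select a lottery that represents $x_1(u_1)+x_2(u_2)\in K$. This scheme is unanimous and strategy-proof. If it were a random dictatorship, then $x_1(v)=\varepsilon_1e_{r(v)}+c$ for some $c$ and all $v\in\D$. By density, $K_1$ and $\varepsilon_1K+c$ would have the same support function, a contradiction.
\end{proof}

Now let $\D$ be the risk-averse domain. Then $T=A$, and we may regard the values of $F$ as measures. If $w$ is a concave $C^2$ function on $\R^d$ that is maximized at $x\in A$, then $w-s|\cdot-x|^2$ belongs to $\D$ and has top $x$ for every $s>0$. Letting $s\to0$ gives
\begin{equation}\label{weak}
w\cdot F(x,a_{-i})\ge w\cdot F(y,a_{-i})\quad\text{for all }y\in A.
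\end{equation}

\begin{lemma}\label{segment}
The signed measure $\nu=F(x,a_{-i})-F(y,a_{-i})$ is supported on the segment $I=[x,y]$.
\end{lemma}

\begin{proof}
Let $g(z)=|z-x|+|z-y|-|x-y|$. This function is convex and nonnegative, and it vanishes exactly on $I$. Near $x$ it is $O(|z-x|)$, with bounded gradient and with Hessian $O(1/|z-x|)$, and similarly near $y$. So $g^3$ is a convex $C^2$ function. Off $I$, its Hessian is
\[
3g^2D^2g+6g\,\nabla g\,\nabla g^{\top}.
\]
The matrix $D^2g$ is positive definite off the line through $x$ and $y$. On that line, outside $I$, its kernel is the direction of the line, and $\nabla g$ is a nonzero vector in that direction. Thus the Hessian of $g^3$ is positive definite off $I$.

Let $\psi$ be smooth with compact support in $\R^d\setminus I$. For large $L$, both $-Lg^3$ and $-Lg^3-\psi$ are concave. Their gradients vanish on $I$, so both are maximized at $x$ and at $y$. By (\ref{weak}), used in both directions, both have integral zero with respect to $\nu$. Hence $\psi\cdot\nu=0$.
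\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
(i) For a $C^1$ function $w$ and a lottery $\lambda$, we have
\[
w\cdot\lambda=w(0)+\int_0^1w'(z)\lambda([z,1])\,dz.
\]
Under a scheme of the stated form, a truthful voter belongs to the coalition at $z$ when $u_i'(z)>0$, and stays out when $u_i'(z)<0$. She thus maximizes the integrand at every $z$. Unanimity is immediate.

For necessity, let $\beta_S$ be the value of $F$ when the members of $S$ have top $1$ and the others have top $0$. By Lemma~\ref{segment}, the probability of $[z,1]$ does not change when a top moves within $[z,1]$ or within $[0,z)$. This gives the formula, and unanimity gives $\beta_\emptyset=e_0$ and $\beta_N=e_1$.

For monotonicity, take $i\notin S$ and let $\delta(z)=\beta_{S\cup\{i\}}([z,1])-\beta_S([z,1])$. Place the members of $S$ at $1$ and the remaining voters other than $i$ at $0$. For $x<y$, inequality (\ref{weak}) with $w(z)=-\max(z-x,0)^3$ gives $\int_x^y(z-x)^2\delta(z)\,dz\ge0$. Since $\delta$ is left-continuous, letting $x$ increase to $y$ gives $\delta(y)\ge0$.

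(ii) Fix $i$ and $a_{-i}$, and write $\nu_{xy}=F(x,a_{-i})-F(y,a_{-i})$. Given $x\ne y$, choose $z\in A$ off the line through them. Then
\[
\nu_{xy}+\nu_{yz}+\nu_{zx}=0.
\]
By Lemma~\ref{segment}, $\nu_{xy}$ is supported on $[x,y]\cap([y,z]\cup[z,x])=\{x,y\}$. Its total mass is zero, so $\nu_{xy}=t_{xy}(e_x-e_y)$ with $t_{xy}=t_{yx}$. The displayed identity now gives $t_{xy}=t_{yz}=t_{zx}$ for every nondegenerate triangle. Given two pairs $\{x,y\}$ and $\{x',y'\}$, choose $z,z'\in A$ in general position. Then $t_{xy}=t_{xz}=t_{zz'}=t_{x'z'}=t_{x'y'}$, and Lemma~\ref{rd} applies.
\end{proof}

\section{Three Clarifications}\label{clar}

\noindent\textbf{Clarification 1}: The set $\Omega(\lk,\uk)$ induces exactly the hybrid rankings, and $G=\Gamma$.

\begin{proof}
A member of $\Omega(\lk,\uk)$ is strictly concave along shortest paths. So it declines along every shortest path from its top, and two vertices that are not neighbors in $\Gamma$ cannot both maximize it.

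If $(y,x,z)$ is a shortest path, then $x$ separates $y$ from $z$ in $\Gamma$. So a hybrid ranking places $x$ above at least one of $y$ and $z$. Assign utility $-3^k$ to its $k$th alternative. Then $v(y)+v(z)<3v(x)<2v(x)$, so $v\in\Omega(\lk,\uk)$. For an edge $\{a,b\}$ of $\Gamma$, the same inequalities hold for $v(x)=-3^{\operatorname{dist}(x,\{a,b\})}$. Hence $a\approx b$.
\end{proof}

\noindent\textbf{Clarification 2}: The scheme of Example~\ref{bet1} has the stated properties.

\begin{proof}
A voter with top $a_k$ rejects $\lambda$, so unanimity holds. Fix one voter's report, with top $y$. If $y=a_k$, the outcome is constant. Suppose that $y$ is to the right of $a_k$; the other case is symmetric. The remaining voter can obtain only alternatives in $[a_k,y]$ and possibly $\lambda$. If her top is weakly to the left of $a_k$, she obtains the better of $a_k$ and, when it is available, $\lambda$. Otherwise she obtains her best alternative in $[a_k,y]$. This is at least as good as $a_{k+1}$, which she prefers to $\lambda$. So the scheme is strategy-proof.

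Since $p<1/2$, an increasing and strictly concave function $w$ that is close to linear prefers $\lambda$ to $a_k$. A strictly concave $v'$ with the same top as $v$ does not. The outcome is $\lambda$ at $(v,w)$ and $a_k$ at $(v',w)$.
\end{proof}

\noindent\textbf{Clarification 3}: The domain and the scheme of Example~\ref{bet2} have the stated properties.

\begin{proof}
The axioms of CRSSZ require that every alternative be a top, that two rankings be the reverse of each other, and that no-restoration hold. The last axiom asks that, for each pair of alternatives, any two rankings be joined within the domain by adjacent swaps that reverse this pair at most once. The first axiom is clear, and the second holds for $acdb$ and $bdca$.

For the third, it suffices to show that the domain is connected by adjacent swaps, denoted $\sim$, and that so is the set of rankings with $x$ above $y$, for each ordered pair $(x,y)$. By symmetry there are four cases.
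\begin{itemize}
\item For $(a,b)$, the six rankings with top $a$ are connected, $cabd\sim acbd$ and $dabc\sim adbc$.
\item For $(a,c)$, attach $bacd\sim abcd$, $bdac\sim badc\sim abdc$ and $dbac\sim dabc\sim adbc$ to the same six rankings.
\item For $(c,a)$, we have $cabd\sim cbad\sim bcad\sim bcda\sim bdca$.
\item For $(c,d)$, we have $acdb\sim acbd\sim abcd\sim bacd\sim bcad\sim bcda$ and $cbad\sim cabd\sim acbd$.
\end{itemize}
The swap $abcd\sim bacd$ then connects the whole domain.

Theorem~2 of CRSSZ states that a domain satisfying these axioms is $(\lk,\uk)$-hybrid for the order given by the two reversed rankings, and its characterization yields only random dictatorships when $(\lk,\uk)=(1,m)$ and $m\ge3$. Here $(a_1,a_2,a_3,a_4)=(a,c,d,b)$, and the rankings $abcd$ and $bacd$ force $(\lk,\uk)=(1,4)$.

The scheme is clearly unanimous. By symmetry, we check the incentives of voter~1. Unless voter~2 has top $b$ and accepts the bet, voter~1 faces a random dictatorship. Otherwise her options are the lotteries $\frac12(e_x+e_b)$ and $\frac12(e_c+e_d)$. With top $a$, she obtains the best of these. With top $b$, she obtains $b$. With top $c$ or $d$, she ranks the other of these two last, and so prefers the truthful outcome to the bet. Finally, with tops $a$ and $b$, the bet is taken when both voters value $c$ and $d$ almost as highly as their tops, and it is refused when one of them ranks $c$ and $d$ last.
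\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aswal, N., S. Chatterji and A. Sen (2003). Dictatorial domains. \emph{Economic Theory} 22, 45--62.
\item Barber\`a, S., A. Bogomolnaia and H. van der Stel (1998). Strategy-proof probabilistic rules for expected utility maximizers. \emph{Mathematical Social Sciences} 35, 89--103.
\item Barber\`a, S., H. Sonnenschein and L. Zhou (1991). Voting by committees. \emph{Econometrica} 59, 595--609.
\item B\"orgers, T. and P. Postl (2009). Efficient compromising. \emph{Journal of Economic Theory} 144, 2057--2076.
\item Carroll, G. (2012). When are local incentive constraints sufficient? \emph{Econometrica} 80, 661--686.
\item Chatterji, S., S. Roy, S. Sadhukhan, A. Sen and H. Zeng (2021). Probabilistic fixed ballot rules and hybrid domains. arXiv:2105.10677.
\item Chatterji, S., R. Sanver and A. Sen (2013). On domains that admit well-behaved strategy-proof social choice functions. \emph{Journal of Economic Theory} 148, 1050--1073.
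\item Chatterji, S., A. Sen and H. Zeng (2016). A characterization of single-peaked preferences via random social choice functions. \emph{Theoretical Economics} 11, 711--733.
\item Chatterji, S. and H. Zeng (2018). On random social choice functions with the tops-only property. \emph{Games and Economic Behavior} 109, 413--435.
\item Chen, S. and P. Wang (2026). Strategy-proof choice on strictly convex frontiers. arXiv:2609.26302.
\item Dutta, B., H. Peters and A. Sen (2002). Strategy-proof probabilistic mechanisms in economies with pure public goods. \emph{Journal of Economic Theory} 106, 392--416.
\item Dutta, B., H. Peters and A. Sen (2007). Strategy-proof cardinal decision schemes. \emph{Social Choice and Welfare} 28, 163--179.
\item Ehlers, L., D. Majumdar, D. Mishra and A. Sen (2020). Continuity and incentive compatibility in cardinal mechanisms. \emph{Journal of Mathematical Economics} 88, 31--41.
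\item Ehlers, L., H. Peters and T. Storcken (2002). Strategy-proof probabilistic decision schemes for one-dimensional single-peaked preferences. \emph{Journal of Economic Theory} 105, 408--434.
\item Farace, G. (2026). Rows and columns: Gibbard's theorems on restricted domains. arXiv:2612.31716.
\item Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45, 665--681.
\item Hagerty, K. and W. Rogerson (1987). Robust trading mechanisms. \emph{Journal of Economic Theory} 42, 94--107.
\item Hylland, A. (1980). Strategy proofness of voting procedures with lotteries as outcomes and infinite sets of strategies. Manuscript, University of Oslo.
\item Moulin, H. (1980). On strategy-proofness and single peakedness. \emph{Public Choice} 35, 437--455.
\item Nandeibam, S. (2013). The structure of decision schemes with cardinal preferences. \emph{Review of Economic Design} 17, 205--238.
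\item Peters, H., S. Roy and S. Sadhukhan (2021). Unanimous and strategy-proof probabilistic rules for single-peaked preference profiles on graphs. \emph{Mathematics of Operations Research} 46, 811--833.
\item Shephard, G. C. (1963). Decomposable convex polyhedra. \emph{Mathematika} 10, 89--95.
\end{list}

\end{document}
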